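# First hitting time and place of moving barriers for pseudo-processes: even order versus odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudo-process driven by $\partial u/\partial t=\pm\partial^Nu/\partial x^N$ has only finite-dimensional signed distributions, so its hitting times must be defined by sampling. We prove that the sampled first exit time and place converge for every pair of continuous barriers if and only if $N$ is even. For even $N$ the result holds in any dimension, for obstacles whose sections satisfy a ball condition, with no regularity in time. The limit depends continuously on the obstacle and is made of multipoles of order less than $N/2$. The proof gives existence, uniqueness and stability for parabolic systems of any order outside such obstacles. For every odd $N\ge3$, we construct two continuous barriers for which the sampled pseudo-probability of survival oscillates between values close to $+1$ and $-1$.

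AMS subject classifications: primary 60G20; secondary 35K41, 35R37, 60G40.

## 1. Introduction

Fix an integer $N\ge2$, and let $p(t;z)$ be the heat kernel of the equation
$$\frac{\partial u}{\partial t}=\kappa_N\frac{\partial^Nu}{\partial x^N},\tag{1.1}$$
with $\kappa_N=(-1)^{1+N/2}$ for even $N$ and $\kappa_N=\pm1$ for odd $N$. The pseudo-process $X$ started at $x_0=x$ at time $t_0=0$ is the family of signed distributions
$$\mathbb P_x\{X(t_1)\in dx_1,\dots,X(t_n)\in dx_n\}=\prod_{i=1}^np(t_i-t_{i-1};x_{i-1}-x_i)\,dx_i.\tag{1.2}$$
For $N>2$ these do not come from a finite measure on paths [11]. To give a meaning to a hitting time, one observes $X$ at finitely many times and lets the mesh tend to zero. Since $p$ changes sign, neither monotonicity nor domination guarantees that a limit exists.

The following cases have been studied.

- **One fixed level.** The maximum of $X$ was investigated by Hochberg [7], by Beghin, Orsingher and Ragozina [1], and by Lachal [12]. Nishioka [20] for $N=4$, and Lachal [13] for all even $N$, obtained the joint law of the hitting time and place through Spitzer's identity. The hitting place of the level $a$ is a combination of the "multipoles" $\delta_a,\dots,\delta_a^{(N/2-1)}$. The paper [13] also conjectures the analogous formulas for odd $N$.
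- **One linear barrier.** This case is due to Nakajima and Sato [19] for $N=4$, and to Lachal [14] for even $N$.
- **Two fixed levels.** Lachal [15] computed the exit law for even $N$ from a boundary value problem adopted as a heuristic. For a fixed domain, even order and equally spaced times, $L^2$-convergence of the killed evolution follows from Kato's product formula [9].
- **Equations in moving domains.** This subject goes back to Lions [16]. Scalar second-order equations have been treated in rough domains [3, 6], and time slicing is used in [4]. For second-order systems, existence is known in very general domains [2, 21]. The uniqueness theorems that we know for systems or higher orders require some regularity or monotonicity of the domain in time.

We are not aware of any result on curved barriers for $N>2$. Our purpose is to decide whether a pseudo-process, like Brownian motion, has a first passage law through arbitrary continuous barriers. The answer depends only on the parity of $N$.

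- **Even order** (Theorems 5.1 and 5.2). The limit exists in any dimension, for every starting point outside the obstacle, and does not depend on the sampling times. The geometric hypothesis is a ball condition on each section of the obstacle, which is automatic for barriers on the line. The law depends continuously on the obstacle, and involves only derivatives of order less than $N/2$ on its boundary.
- **Odd order** (Theorem 6.1). For any prescribed sequence of samplings, there are two continuous barriers for which the limit does not exist, even after smoothing the starting point.

The even case rests on a well-posedness theorem for parabolic systems in domains with no time regularity (Theorem 4.3). The idea is to impose the boundary condition on the *wake* of the obstacle, that is, on the points which it has recently approached. The argument has three stages:

- proving a Hardy-type inequality on the wake, uniformly in the sampling;
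- showing that the inequality survives the passage to the limit;
- deducing uniqueness with a cut-off which drops abruptly when the obstacle arrives and recovers slowly afterwards.

Hardy inequalities in moving domains appear in [3]. Continuity with respect to a domain under a uniform geometric condition is classical for elliptic problems [5].

In the odd case, a fast barrier turns the mass in front of it into a high-frequency wave packet. The other barrier can catch this packet and restore the mass with either sign. We repeat this mechanism at infinitely many scales.

Section 2 fixes the notation, and Section 3 contains the estimates for the sampled evolution. Section 4 solves the limiting boundary value problem. Section 5 derives the law of the hitting time and place and gives particular cases. Section 6, which is independent of Sections 2–5, treats odd orders.

## 2. Settings

In Sections 2–5, $N=2m$ is even and the state space is $\mathbb R^d$. The generator is a real constant-coefficient operator $\mathcal A=\sum_{|\alpha|=N}c_\alpha\partial^\alpha$ such that $\mathcal Ae^{i\xi\cdot x}=-A(\xi)e^{i\xi\cdot x}$, with $A(\xi)>0$ for $\xi\ne0$. An example is $-(-\Delta)^m$, which gives (1.1) when $d=1$. The kernel $p(t;\cdot)$ is the Schwartz function with Fourier transform $e^{-tA}$, and $X$ is defined by (1.2).

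We fix $T>0$ and put $S=[0,T]\times\mathbb R^d$. Interiors and boundaries are taken relative to $S$. Balls $B(x,r)$ are open, and $\|\cdot\|$ is the $L^2$-norm in space.

### 2.1. Obstacles

An *obstacle* is a closed set $K\subset S$. Its sections are $K_t=\{x:(t,x)\in K\}$, and we write $D=S\setminus K$. We call $K$ *discrete* if only finitely many sections are nonempty, and *regular* if it is the closure of its interior.

**Definition 2.1.** Fix $c\in(0,1)$ and $r_0\in(0,1]$. The class $\mathcal K$ consists of the obstacles $K$ such that, for all $(t,x)\in K$ and $0<r\le r_0$, the set $K_t\cap B(x,r)$ contains a ball of radius $cr$.

This is the usual corkscrew condition, imposed on each section separately.

We write $K_n\to K$ if every point of $K$ is a limit of points of $K_n$, and every compact subset of $D$ misses $K_n$ for large $n$. This is Hausdorff convergence after adding a point at infinity, so it is metrizable. Discrete obstacles are dense in $\mathcal K$: take a dense sequence in $K$ and keep the sections through its first $n$ points.

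A *sampling* is a finite set $\pi\subset[0,T]$ containing $0$ and $T$, and $|\pi|$ is its mesh. Put $K^\pi=K\cap(\pi\times\mathbb R^d)$. If $K\in\mathcal K$ is regular, then
$$K^\pi\in\mathcal K\quad\text{and}\quad K^\pi\to K\ \text{ as }|\pi|\to0.\tag{2.1}$$

**Example 2.2.** The following obstacles, and their finite unions, are regular and belong to $\mathcal K$ for suitable $c,r_0$:

- $\{x\le a(t)\}$ and $\{x\ge b(t)\}$, for $d=1$ and continuous $a,b$;
- $\{x-\gamma(t)\notin O\}$, for a bounded Lipschitz domain $O$ and a continuous path $\gamma$;
- the closure of $\{\operatorname{dist}(x,G_t)<R\}$, for $R>0$ and an arbitrary open set $G\subset S$.

The *wake* of $K$ at scale $\varepsilon$ is the open set
$$W_\varepsilon=W_\varepsilon(K)=\{(t,x)\in S:\ 0<t-s<\varepsilon^N\text{ and }|x-y|<\varepsilon\text{ for some }(s,y)\in K\}.$$
Two points of $K\setminus W_\varepsilon$ with the same $x$ are at least $\varepsilon^N$ apart. Since $K$ is also closed,
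$$K\setminus W_\varepsilon\text{ is a null set},\qquad\bigcap_{\varepsilon>0}W_\varepsilon\subset K.\tag{2.2}$$

### 2.2. Parabolic systems and some classical facts

The analysis applies to $\mathbb R^q$-valued functions and to any forms
$$\mathcal E_t(v,w)=\sum_{|\alpha|,|\alpha'|\le m}\int A_{\alpha\alpha'}(t,x)\,\partial^\alpha v\cdot\partial^{\alpha'}w\,dx$$
with bounded measurable matrix coefficients such that, for some $\nu,\Lambda>0$,
$$\mathcal E_t(v,v)\ge\nu\|v\|_{H^m}^2-\Lambda\|v\|^2.\tag{2.3}$$
Given an initial value $f\in L^2(\mathbb R^d)$ and a source $F\in L^2(S)$, we consider the equation
$$\langle\partial_tu,w\rangle+\mathcal E_t(u,w)=\int F\cdot w\,dx,\qquad w\in H^m(\mathbb R^d).\tag{2.4}$$
In Sections 2–4, constants $C$ do not depend on the obstacle or on the scales $\varepsilon,r$. We use the following standard facts; see [17, 18] for the first three and [8] for the last.

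**(F1)** On any bounded time interval, (2.4) has a unique solution in $L^2(H^m)$ for each initial value in $L^2$. If $w\in L^2(H^m)$ and $\partial_tw\in L^2(H^{-m})$, then $w$ is continuous in $L^2$ and $\frac d{dt}\|w\|^2=2\langle\partial_tw,w\rangle$.

**(F2)** Let $J$ be a bounded interval and $B$ a ball. A set bounded in $L^2(J;H^m(B))$, with time derivatives bounded in $L^2(J;H^{-m}(B))$, is relatively compact in $L^2(J\times B)$. A sequence bounded in $L^2(J;H^m(B))$ and convergent in $L^2$ converges in $L^2(J;H^{m-1}(B))$. The space $L^\infty(L^2)\cap L^2(H^1)$ embeds in $L^{2+4/d}(S)$.

**(F3)** If $B$ is a ball of radius $r$ and $B'\subset B$ is a ball of radius $cr/2$, then for $0\le k\le m$,
$$r^{2k}\int_B|\nabla^kv|^2\le C\int_B\big(|v|^2+r^N|\nabla^mv|^2\big),\qquad
\int_B|v|^2\le C\int_{B'}|v|^2+Cr^N\int_B|\nabla^mv|^2.$$

**(F4)** Solutions of $(\partial_s+\mathcal A)h=0$ in an open set are smooth. On a compact subset, each derivative of $h$ is bounded by a constant times the $L^2$-norm of $h$ on a neighbourhood.

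### 2.3. An elementary estimate

Set $e_\varepsilon(v)=\varepsilon^{-N}|v|^2+|\nabla^mv|^2$. For a smooth scalar function $\zeta$, let $\Gamma_\zeta(v)$ be the integrand of $\mathcal E_t(\zeta v,\zeta v)-\mathcal E_t(v,\zeta^2v)$.

**Lemma 2.3.** *Suppose that $\varepsilon\le1$ and $|\nabla^k\zeta|\le C\varepsilon^{-k}$ for $0\le k\le m$. Then $\Gamma_\zeta(v)$ is a sum of terms $c_{\alpha\alpha'}\partial^\alpha v\cdot\partial^{\alpha'}v$ with bounded coefficients, $|\alpha|,|\alpha'|\le m$ and $|\alpha|+|\alpha'|<N$. It vanishes wherever $\zeta$ is locally constant. For every ball $B$ of radius $\varepsilon$,*
$$-\mathcal E_t(v,\zeta^2v)\le\Lambda\|\zeta v\|^2+\int\Gamma_\zeta(v),\qquad\int_B|\Gamma_\zeta(v)|\le C\int_Be_\varepsilon(v).$$

*Proof.* Expand by the Leibniz rule. The terms in which no derivative falls on $\zeta$ cancel. The others have the stated form, with $|c_{\alpha\alpha'}|\le C\varepsilon^{|\alpha|+|\alpha'|-N}$. The two inequalities follow from (2.3) and (F3) respectively. ∎

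## 3. Step-process

Let $K\in\mathcal K$ be discrete, with nonempty sections at times $t_1<\dots<t_n$. The *step solution* $u$ starts from $u(0-)=f$, solves (2.4) between these times, and is cut at each of them:
$$u(t_i)=\mathbf 1_{\mathbb R^d\setminus K_{t_i}}\,u(t_i-).$$
Cuts decrease the $L^2$-norm, so (F1), (2.3) and Gronwall's lemma give
$$\sup_t\|u(t)\|^2+\int_0^T\|u\|_{H^m}^2\,dt\le C\big(\|f\|^2+\|F\|_{L^2(S)}^2\big).\tag{3.1}$$

Let $\eta\in C_c^\infty(\mathbb R^d)$ be supported in $K_s$. Then $\eta u(s)=0$, and later cuts decrease $\|\eta u\|$. Hence (F1) and Lemma 2.3 give, for $t>s$,
$$\tfrac12\|\eta u(t)\|^2\le\int_s^t\!\!\int\big(\Lambda\eta^2|u|^2+\Gamma_\eta(u)+\eta^2F\cdot u\big).\tag{3.2}$$

Fix $\eta_0\in C_c^\infty(B(0,3/4))$ with $0\le\eta_0\le1$ and $\eta_0=1$ on $B(0,1/2)$. Put $\eta_{y,r}=\eta_0((\cdot-y)/(cr))$.

**Definition 3.1.** A function $u\in L^2(0,T;H^m)$ is *reset by $K$* if, for all $(s,x)\in K$ and $0<r\le r_0$, there is a ball $B(y,cr)\subset B(x,r)$ such that (3.2) holds with $\eta=\eta_{y,r}$ for almost every $t\in(s,T)$.

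Step solutions are reset by their obstacle.

**Proposition 3.2.** *There are constants $R$ and $C$ such that, if $u$ is reset by $K$ and $R\varepsilon\le r_0$,*
$$\varepsilon^{-N}\iint_{W_\varepsilon}|u|^2\le C\iint_{W_{R\varepsilon}}\big(|\nabla^mu|^2+\varepsilon^N|F|^2\big).\tag{3.3}$$
*Moreover,*
$$\lim_{\varepsilon\to0}\iint_{W_\varepsilon}e_\varepsilon(u)=0.\tag{3.4}$$

*Proof.*

**• Step 1.** Let $(s,x)\in K$ and $r=R\varepsilon$. Put $B=B(x,r)$, $J_s=(s,s+\varepsilon^N)\cap(0,T)$ and $Z=J_s\times B$. By (3.2) and Lemma 2.3, for almost every $t\in J_s$,
$$\int_{B(y,cr/2)}|u(t)|^2\le C\iint_Z\big(e_r(u)+r^N|F|^2\big).$$
Insert this into the second inequality of (F3) and integrate over $J_s$. With $C_1$ independent of $R$, we get
$$\iint_Z|u|^2\le C_1\varepsilon^N\iint_Z\big(r^{-N}|u|^2+|\nabla^mu|^2+r^N|F|^2\big)+C_1r^N\iint_Z|\nabla^mu|^2.$$
Fix $R>2$ with $C_1R^{-N}\le1/2$. The first term on the right is absorbed, and
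$$\varepsilon^{-N}\iint_Z|u|^2\le C\iint_Z\big(|\nabla^mu|^2+\varepsilon^N|F|^2\big).\tag{3.5}$$

**• Step 2.** Tile $\mathbb R^d$ by closed cubes $Q$ of diameter $\varepsilon$. For each $Q$, consider the points $(s,x)\in K$ with $\operatorname{dist}(x,Q)\le\varepsilon$, and let $I_Q$ be the union of the corresponding intervals $J_s$. Then $W_\varepsilon\cap((0,T)\times Q)\subset I_Q\times Q$.

Let $Q^*$ be the ball of radius $(R+2)\varepsilon$ concentric with $Q$. Each of the corresponding cylinders satisfies
$$J_s\times Q\subset Z\subset W_{R\varepsilon}\cap(J_s\times Q^*).$$
A compact subset of $I_Q$ is covered by finitely many intervals $J_s$, with no point in more than two of them. Sum (3.5) over such a cover, exhaust $I_Q$ by compact sets, and then sum over $Q$. The balls $Q^*$ have bounded overlap, so (3.3) follows.

**• Step 3.** By (3.3) and (2.2), $u=0$ almost everywhere on $K$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applying this $m$ times in each section gives $\nabla^mu=0$ almost everywhere on $K$. By (2.2) and dominated convergence, $\iint_{W_{R\varepsilon}}|\nabla^mu|^2\to0$. Together with (3.3), this proves (3.4). ∎

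## 4. Boundary value problem

**Definition 4.1.** A *solution outside $K$* is a function $u\in L^2(0,T;H^m(\mathbb R^d))$ which satisfies the boundary condition (3.4) and the equation
$$-\iint u\cdot\partial_t\phi+\int_0^T\mathcal E_t(u,\phi)\,dt=\iint F\cdot\phi+\int f\cdot\phi(0)\tag{4.1}$$
for every smooth $\phi$ with compact support in $D\cap\{t<T\}$.

Requiring only that $u=0$ almost everywhere on $K$ would not suffice. For $K=\{t_0\}\times\mathbb R^d$, it would allow $u$ to restart from any value at time $t_0$.

### 4.1. Uniqueness

**Proposition 4.2.** *For any obstacle $K$, there is at most one solution outside $K$.*

*Proof.* Let $z$ be the difference of two solutions. It satisfies (3.4), and (4.1) with zero data.

**• Step 1.** Let $\varepsilon\le1$ and $\delta>0$. Tile $\mathbb R^d$ by closed cubes $Q$ of diameter $\varepsilon$, and let $B_Q$ be the concentric balls of radius $\varepsilon$. Choose $\psi_Q\in C_c^\infty(B_Q)$ equal to $1$ near $Q$, with $0\le\psi_Q\le1$ and $|\nabla^k\psi_Q|\le C\varepsilon^{-k}$ for $k\le m$.

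Let $\theta$ be the trapezoidal function which equals $1$ on $[-\delta,\varepsilon^N/2]$ and $0$ outside $(-2\delta,\varepsilon^N)$. The set $E_Q=\{s:K_s\cap Q\ne\emptyset\}$ is compact. Put
$$\theta_Q(t)=\max_{s\in E_Q}\theta(t-s),\qquad\zeta(t,x)=\prod_Q\big(1-\theta_Q(t)\psi_Q(x)\big),$$
with $\theta_Q=0$ if $E_Q$ is empty.

The function $\zeta$ is Lipschitz in $t$, smooth in $x$, and zero near $K$. The balls $B_Q$ have bounded overlap and $\theta_Q'\ge-2\varepsilon^{-N}$. Hence, uniformly in $\delta$,
$$|\nabla^k\zeta|\le C\varepsilon^{-k},\qquad\partial_t\zeta\le C\varepsilon^{-N}\sum_Q\mathbf 1_{\{\theta_Q>0\}}(t)\,\mathbf 1_{B_Q}(x).\tag{4.2}$$
No uniform lower bound on $\partial_t\zeta$ will be needed.

**• Step 2.** By mollification, $\zeta\phi$ may be used in (4.1) for every $\phi\in C_c^\infty([0,T)\times\mathbb R^d)$. Thus $w=\zeta z$ satisfies
$$\langle\partial_tw,\phi\rangle=\int(\partial_t\zeta)\,z\cdot\phi-\mathcal E_t(z,\zeta\phi).$$
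In particular $\partial_tw\in L^2(H^{-m})$, and $w(0)=0$. By (F1), Lemma 2.3 and (4.2),
$$\begin{aligned}\tfrac12\|w(t)\|^2&=\int_0^t\Big(\int\zeta\,\partial_s\zeta\,|z|^2-\mathcal E_s(z,\zeta^2z)\Big)ds\\
&\le\Lambda\int_0^t\|w\|^2\,ds+C\sum_Q\int_{\{\theta_Q>0\}}\int_{B_Q}e_\varepsilon(z),\end{aligned}$$
where time integrals are restricted to $[0,T]$.

**• Step 3.** As $\delta\downarrow0$, the set $\{\theta_Q>0\}$ decreases to $E_Q+[0,\varepsilon^N)$. This differs from $E_Q+(0,\varepsilon^N)$ by finitely many points, and
$$S\cap\big((E_Q+(0,\varepsilon^N))\times B_Q\big)\subset W_{2\varepsilon}.$$
On a given compact set $Y\subset D$, we have $\zeta=1$ once $\varepsilon$ and $\delta$ are small. Applying Gronwall's lemma and letting $\delta\to0$, we obtain
$$\iint_Y|z|^2\le C\iint_{W_{2\varepsilon}}e_{2\varepsilon}(z).$$
The right side tends to $0$ by (3.4), so $z=0$ on $D$. Also $z=0$ almost everywhere on $K$, by (3.4) and (2.2). ∎

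### 4.2. Existence and stability

**Theorem 4.3.** *For every $K\in\mathcal K$ there is exactly one solution $u_K$ outside $K$. It is the step solution when $K$ is discrete, and it satisfies (3.1) with an essential supremum. If $K_n\to K$ in $\mathcal K$, then $u_{K_n}\to u_K$ in $L^2$ on every bounded subset of $S$.*

*Proof.*

**• Step 1.** A step solution satisfies (4.1), since the test functions vanish where the cuts act. It satisfies (3.4) by Proposition 3.2.

Now let $K_n\to K$ with $K_n\in\mathcal K$ discrete, and let $u_n$ be the step solutions. By (3.1), a subsequence converges weakly in $L^2(H^m)$ to some $u$ obeying the same bound. The support of a test function for $K$ misses $K_n$ for large $n$. Hence $u$ satisfies (4.1).

**• Step 2.** We show that the convergence is strong on bounded sets. By (3.1) and (F2), the functions $|u_n|^2$ are uniformly integrable.

On a cylinder compactly contained in $D$, $u_n$ solves the equation for large $n$. So (F2) gives strong convergence there, and therefore on all bounded subsets of $D$.

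A compact set $Y\subset W_\varepsilon(K)$ is contained in $W_\varepsilon(K_n)$ for large $n$. By (3.3) and (3.1),
$$\limsup_n\iint_Y|u_n|^2\le C\varepsilon^N,$$
where $C$ depends on the data but not on $Y$. By (2.2) and uniform integrability, the same bound holds on every bounded part of $K$. As $\varepsilon$ is arbitrary, $u_n\to0$ there.

Thus $u_n\to u$ in $L^2$ on bounded sets. By (F2), the same is true of the space derivatives of order less than $m$. Passing to a further subsequence, $u_n(t)\to u(t)$ locally in $L^2$ for almost every $t$.

**• Step 3.** We show that $u$ is reset by $K$. Let $(s,x)\in K$ and $r\le r_0$. Choose $(s_n,x_n)\in K_n$ tending to $(s,x)$, and balls
$$B(y_n,cr)\subset(K_n)_{s_n}\cap B(x_n,r).$$
Along a subsequence $y_n\to y$, and $B(y,cr)\subset B(x,r)$. For large $n$ the function $\eta=\eta_{y,r}$ is supported in $B(y_n,cr)$, so $u_n$ satisfies (3.2) from time $s_n$.

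By Lemma 2.3, each term of $\Gamma_\eta(u_n)$ has a factor of order less than $m$. This factor converges strongly, also after multiplication by $\mathbf 1_{(s_n,t)}$, while the other factor converges weakly. Hence (3.2) passes to the limit for almost every $t>s$. By Proposition 3.2, $u$ is a solution outside $K$.

**• Step 4.** Discrete obstacles are dense, so a solution exists for every $K\in\mathcal K$. Proposition 4.2 gives uniqueness, and shows that the whole sequence $u_n$ converges.

For a general sequence $K_n\to K$, choose discrete $K_n'\in\mathcal K$ within $1/n$ of $K_n$, such that $u_{K_n'}$ is within $1/n$ of $u_{K_n}$ in a metric for local $L^2$-convergence. Then $K_n'\to K$, and the conclusion follows. ∎

## 5. Distribution of $(\tau_K,X(\tau_K))$

### 5.1. Convergence of the sampled laws

Let $\varphi$ be smooth on $\mathbb R\times\mathbb R^d$ and bounded together with all its derivatives. Let $g$ be a bounded Borel function on $\mathbb R^d$. For discrete $K$, put
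$$\tau_K=\min\{t:X(t)\in K_t\},\qquad\min\emptyset=\infty,$$
and
$$H_K(x)=\mathbb E_x\big[\varphi(\tau_K,X(\tau_K)),\ \tau_K\le T\big]+\mathbb E_x\big[g(X(T)),\ \tau_K>T\big].\tag{5.1}$$
This is an absolutely convergent finite-dimensional integral.

**Theorem 5.1.** *The quantity $H_K(x)$ has a unique extension to all $K\in\mathcal K$ and $x\notin K_0$ with the following property: if $K_n\to K$ in $\mathcal K$, then $H_{K_n}\to H_K$ locally uniformly on $\mathbb R^d\setminus K_0$, together with all derivatives. In particular, for every regular $K\in\mathcal K$,*
$$H_K(x)=\lim_{|\pi|\to0}H_{K^\pi}(x).$$
*This applies to the first exit from $(a(t),b(t))$ for all continuous barriers $a<b$.*

*Proof.* Regard the obstacles as subsets of the longer strip $[-1,T]\times\mathbb R^d$. Let $\check K$ be the image of $K$ under $s\mapsto T-s$. Time reversal preserves the ball condition and the convergence of obstacles.

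Put $\omega(x)=(1+|x|^2)^{-d}$. The operator $\omega\mathcal A\omega^{-1}$ differs from $\mathcal A$ by lower-order terms whose coefficients are bounded with all their derivatives. Its negative is therefore given by a form as in Section 2.2. Inequality (2.3) follows from Plancherel's identity and interpolation.

Apply Theorem 4.3 to this form on $[0,T+1]$, with
$$f=\omega\,(g-\varphi(T,\cdot)),\qquad F(t,\cdot)=\omega\,(\partial_s\varphi+\mathcal A\varphi)(T-t,\cdot),$$
and set
$$h_K(s,x)=\varphi(s,x)+\omega(x)^{-1}u_{\check K}(T-s,x).\tag{5.2}$$
By (4.1), $(\partial_s+\mathcal A)h_K=0$ in $((-1,T)\times\mathbb R^d)\setminus K$.

Suppose that $K$ is discrete. Going backwards from the value $g$ at time $T$, the function $h_K$ evolves by convolution with $p$, and is replaced by $\varphi$ on each section of $K$. By (1.2), this is the recursion which computes (5.1). So $H_K(x)=h_K(0,x)$.

For general $K$, define $H_K(x)=h_K(0,x)$. Theorem 4.3 and (F4) give the asserted continuity. Uniqueness follows from the density of discrete obstacles, and the last statements follow from (2.1) and Example 2.2. ∎

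We keep the notation (5.1) for the extension.

### 5.2. Multipoles

**Theorem 5.2.** *Let $K\in\mathcal K$ and $x\notin K_0$. Then*
$$H_K(x)=\langle\Pi_x,\varphi\rangle+\int g(y)\,q_x(y)\,dy,$$
*where $q_x$ is integrable and vanishes on $K_T$, and $\Pi_x$ is a Schwartz distribution supported by $\partial K$. The total mass is $\langle\Pi_x,1\rangle+\int q_x=1$. Moreover,*
$$\langle\Pi_x,\varphi\rangle=0\quad\text{whenever}\quad\partial_y^\alpha\varphi=0\text{ on }\partial K\text{ for all }|\alpha|\le m-1.\tag{5.3}$$

*Proof.* The map $(\varphi,g)\mapsto H_K(x)$ is linear. By (5.2), (3.1) and (F4),
$$|H_K(x)|\le C_{K,x}\big(\|\varphi\|_{C^N}+\|\omega g\|\big).$$
This gives $\Pi_x$, and a function $q_x$ with $q_x/\omega\in L^2$, which is therefore integrable. If $\varphi=0$ and $g$ vanishes off $K_T$, the right side of (4.1) is zero, so $H_K(x)=0$. If $\varphi=g=1$, then $f=F=0$ and $H_K(x)=1$.

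Now let $\varphi$ be as in (5.3), and let $g=0$. We claim that, on $S$, the solution outside $\check K$ is
$$u(t,y)=-\omega(y)\,(\varphi\mathbf 1_D)(T-t,y).$$
For each $s$, the derivatives of $\varphi(s,\cdot)$ of order less than $m$ vanish on the boundary of $D_s$. Hence $(\varphi\mathbf 1_D)(s,\cdot)$ is bounded in $W^{m,\infty}$, uniformly in $s$, and $u\in L^2(H^m)$. Equation (4.1) follows by integration by parts.

If a point of $D$ is within $\varepsilon^N$ in time and $\varepsilon$ in space of a point of $K$, then the segment joining them meets $\partial K$. Taylor's formula gives $|\varphi|\le C\varepsilon^m$ at the first point. Therefore
$$\iint_{W_\varepsilon(\check K)}e_\varepsilon(u)\le C\iint_{W_\varepsilon(\check K)\setminus\check K}\omega^2\longrightarrow0.$$

The restriction of $u_{\check K}$ to $S$ is also a solution, so Proposition 4.2 proves the claim. Thus $h_K=0$ on $D$, which gives (5.3). The statement on the support follows from (5.3). ∎

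Suppose that $\partial K$ is locally a smooth hypersurface, transverse to the planes $t=\text{const}$. For $\varphi$ supported near this piece, Taylor's formula and (5.3) give
$$\langle\Pi_x,\varphi\rangle=\sum_{j=0}^{m-1}\big\langle\mathcal J_j,\ \partial_{\mathbf n}^j\varphi|_{\partial K}\big\rangle,$$
where $\mathbf n$ is the normal to the section and the $\mathcal J_j$ are distributions on $\partial K$. These are the monopoles, dipoles and multipoles of [13, 20].

### 5.3. Uniform balls of paths

Let $\mathcal C_x$ be the space of continuous paths on $[0,T]$ starting at $x$. Consider the algebra of subsets of $\mathcal C_x$ generated by the uniform balls
$$\{w:|w(t)-\gamma(t)|<\rho\text{ for all }t\in[0,T]\},\qquad\gamma\text{ continuous},\ \rho>0.$$
If $E$ is a Boolean combination of such balls, let $E^\pi$ be the same combination with $t$ restricted to $\pi$.

**Corollary 5.3.** *The limit $\lim_{|\pi|\to0}\mathbb P_x(E^\pi)$ exists and depends only on the set $E$. It defines a finitely additive signed set function of total mass one on this algebra.*

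*Proof.* An intersection of balls corresponds to a finite union of obstacles from Example 2.2. So the limit exists, by Theorem 5.1 and inclusion–exclusion. If $x\in K_0$, the sampled term is simply zero.

It remains to prove that the limit is zero when the set $E=\bigcap_iB_i\setminus\bigcup_jB_j'$ is empty. Let $D\subset S$ be the open tube corresponding to $\bigcap_iB_i$.

If a section of $D$ is empty, then $S\setminus D$ is a limit of discrete obstacles with a full section. Its survival pseudo-probability is zero, and so is that of every larger obstacle in $\mathcal K$. Inclusion–exclusion gives the result.

Otherwise, all sections of $D$ are nonempty and convex. By a partition of unity in time, any points $(t,x_t)\in D$, $t\in\pi$, lie on the graph of a continuous path in $D$. A sampled path in $E^\pi$ would thus extend to a path in $E$. Hence $E^\pi$ is empty. ∎

**Remark 5.4.** In Theorem 5.1, the ball condition cannot be replaced by a lower bound on the Lebesgue density of the sections. The obstacles $\{T/2\}\times\bigcup_{j\in\mathbb Z}[2j/n,(2j+1)/n]$ tend to $\{T/2\}\times\mathbb R$, but their survival pseudo-probabilities tend to $1/2$.

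### 5.4. Particular cases

**Example 5.5** (arbitrary drift). Let $d=1$ and let $\gamma$ be continuous. For $z>x-\gamma(0)$,
$$\mathbb P_x\Big\{X(T)\in dy,\ \max_{t\le T}\,(X(t)-\gamma(t))<z\Big\}$$
is a finite signed measure with a density. Its value on each Borel set is continuous in $(x,z,\gamma)$, for the uniform norm on $\gamma$.

**Example 5.6** (fixed domain). Let $K=[0,T]\times O^c$, with $O$ a bounded Lipschitz domain. The usual variational solution in $L^2(H_0^m(O))$, extended by zero, is reset by $K$, because both sides of (3.2) vanish. It is therefore $u_K$.

Take $\varphi(t,y)=e^{-\lambda t}\psi(y)$ with $\lambda\ge0$. Let $U$ solve $\mathcal AU=\lambda U$ in $O$ with $U-\psi\in H_0^m(O)$, and let $\mathcal A_O$ be the Dirichlet realization of $\mathcal A$. Then
$$\mathbb E_x\big[e^{-\lambda\tau_K}\psi(X(\tau_K)),\ \tau_K\le T\big]=U(x)-e^{-\lambda T}\big(e^{T\mathcal A_O}U\big)(x)\xrightarrow[T\to\infty]{}U(x).$$
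For an interval, this is the boundary value problem used in [15].

**Example 5.7** (ball). In Example 5.6, take $\mathcal A=-(-\Delta)^m$, $O=B(0,R)$, $\lambda=0$ and $\psi(y)=\chi(|y|^2)$. Then $U(y)$ is the Taylor polynomial of $\chi$ at $R^2$, of degree $m-1$, evaluated at $|y|^2$. In the limit $T\to\infty$, and in every dimension,
$$\mathbb P_0\{|X(\tau_K)|^2\in dz\}/dz=\sum_{j=0}^{m-1}\frac{R^{2j}}{j!}\,\delta_{R^2}^{(j)}(z).$$

## 6. The odd-order case

From now on $d=1$ and $N=2m+1\ge3$. The kernel $p(t;\cdot)$ is bounded, so the integrals below, which are over bounded sets, converge absolutely.

**Theorem 6.1.** *Let $T>0$ and $0<\varepsilon<1$, and let $(\pi_n)$ be any sequence of samplings of $[0,T]$ with $|\pi_n|\to0$. There are continuous functions $a<b$, and a smooth probability density $f$ compactly supported in $(a(0),b(0))$, such that*
$$P_n=\int f(x)\,\mathbb P_x\{a(t)<X(t)<b(t)\text{ for all }t\in\pi_n\}\,dx$$
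*satisfies $\limsup P_n\ge1-\varepsilon$ and $\liminf P_n\le-1+\varepsilon$.*

### 6.1. Tubes

By reflection we may assume that $\kappa_N=(-1)^m$. Densities then evolve by the unitary group $e^{tL}$, where
$$L=-(-1)^m\partial_x^N,\qquad Le^{i\xi x}=-i\xi^Ne^{i\xi x}.$$

A *tube* on $[s,s']$ is a pair of continuous piecewise linear functions $a<b$. Let $U^\pi$ be the free evolution from $s$ to $s'$, multiplied by $\mathbf 1_{(a(t),b(t))}$ at each $t\in\pi\cap(s,s']$. We say that the tube *carries $f$ to $g$ up to $\eta$* if
$$\limsup_{|\pi|\to0}\|U^\pi f-g\|\le\eta.$$
All functions $f,g$ are real. Since $U^\pi$ is a linear contraction, we have two rules.

**(R1)** Errors add when functions are added, when they are perturbed in $L^2$, and when tubes are concatenated.

**(R2)** If the support of $f\in C_c^\infty$ lies in $(a(t),b(t))$ for all $t$, the tube carries $f$ to $f$ up to $(s'-s)\|Lf\|$. Indeed, the cuts fix $f$, and $\|e^{hL}f-f\|\le h\|Lf\|$.

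**Lemma 6.2.** *Let $v$ be real and smooth up to the boundary in $\{a(t)\le x\le b(t)\}$, and zero elsewhere. Suppose that $\partial_x^jv=0$ on both barriers for $0\le j\le m$. Put*
$$r=\int_s^{s'}\|(\partial_t-L)v\|_{L^2(a(t),b(t))}\,dt.$$
*Then the tube carries $v(s)$ to $v(s')$ up to $(4r\|v(s)\|+r^2)^{1/2}$.*

*Proof.*

**• Step 1.** Let $u^\pi(t)$ be the sampled evolution of $v(s)$. We use Kato's exponential weight [10]. Conjugating $e^{tL}$ by $e^{-x}$ gives the Fourier multiplier $e^{-it(\xi-i)^N}$, and
$$\operatorname{Im}(\xi-i)^N\le C-(1+\xi^2)^m.$$
Between cuts, $w=e^{-x}u^\pi$ therefore satisfies $\frac d{dt}\|w\|^2\le2C\|w\|^2-2\|w\|_{H^m}^2$. Cuts decrease $\|w\|$. So $w$ is bounded in $L^2(s,s';H^m)$, uniformly in $\pi$.

Take any sequence with $|\pi|\to0$. Along a subsequence, $u^\pi\to u$ weakly in $L^2(s,s';H^m_{\rm loc})$, and $u^\pi(s')\to u_*$ weakly in $L^2$. We have $\|u(t)\|\le\|v(s)\|$ almost everywhere.

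If $\phi$ is a test function supported outside the closed tube, then $\langle u^\pi(t),\phi(t)\rangle$ vanishes at each cut and has a bounded derivative between cuts. Hence $u=0$ outside the tube. Let $N_\varepsilon(t)$ be the part of $(a(t),b(t))$ within $2\varepsilon$ of its ends. Taylor's formula gives, for almost every $t$,
$$\|u(t)\|_{L^2(N_\varepsilon(t))}\le C\varepsilon^m\|\partial_x^mu(t)\|_{L^2(a(t),b(t))}.\tag{6.1}$$

**• Step 2.** Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi_0((x-a)/\varepsilon)\,\chi_0((b-x)/\varepsilon)$. The cuts do not affect the pairing with $\chi_\varepsilon v$, so
$$\langle u^\pi(s'),(\chi_\varepsilon v)(s')\rangle-\langle v(s),(\chi_\varepsilon v)(s)\rangle=\int_s^{s'}\langle u^\pi,(\partial_t-L)(\chi_\varepsilon v)\rangle\,dt.$$
Since $v$ vanishes to order $m+1$ on the barriers,
$$\big|(\partial_t-L)(\chi_\varepsilon v)-\chi_\varepsilon(\partial_t-L)v\big|\le C\varepsilon^{m+1-N}\mathbf 1_{N_\varepsilon}=C\varepsilon^{-m}\mathbf 1_{N_\varepsilon}.$$
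By (6.1), the integral of this error against $u$ is $O(\varepsilon^{1/2})$. Letting $|\pi|\to0$ and then $\varepsilon\to0$, we find
$$\langle u_*,v(s')\rangle\ge\|v(s)\|^2-r\|v(s)\|.$$

**• Step 3.** Integration by parts gives $\int_a^bv\,Lv\,dx=0$, because each boundary term contains a derivative of order at most $m$. Hence $\|v(s')\|\le\|v(s)\|+r$. Also $\|u^\pi(s')\|\le\|v(s)\|$. Expanding $\|u^\pi(s')-v(s')\|^2$ now gives the result. ∎

### 6.2. Transferring mass from one barrier to the other

**Proposition 6.3.** *Let $f\in C_c^\infty(0,\delta)$, $\ell\ge2\delta$, $\sigma\in\{-1,1\}$ and $\eta>0$. There are tubes of arbitrarily short duration which carry $f$ to $\sigma f(\cdot-\ell)$ up to $\eta$, and in which $a$ goes monotonically from $0$ to $\delta$ and $b$ goes monotonically from $\ell$ to $\ell+\delta$.*

*Proof.*

**• Step 1: a boundary layer.** Let $\Theta$ consist of $0$ and of the roots of $\theta^{2m}=1$ with $\operatorname{Im}\theta\ge0$. It has $m+2$ elements. By Vandermonde's formula, there is a unique function
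$$\Phi(z)=\sum_{\theta\in\Theta}c_\theta e^{i\theta z}\quad\text{with}\quad c_0=1,\qquad\Phi^{(j)}(0)=0\quad(0\le j\le m).$$
Since $\Theta$ is invariant under $\theta\mapsto-\bar\theta$, the function $\Phi$ is real. So
$$\Phi(z)=1+\rho\cos(z+\beta)+B(z),$$
where $\rho,\beta$ are real and $B$ decays exponentially at $+\infty$, together with all its derivatives.

**• Step 2: the tube.** Put $\lambda=\ell(N-1)/N$, so that $\delta<\lambda<\ell$. Let $k\to\infty$ along the values for which
$$e^{i(k\lambda+2\beta)}=\sigma.$$
For these values,
$$\cos(kz+\beta)=\sigma\cos(k(\lambda-z)+\beta).\tag{6.2}$$
Set $V=k^{N-1}$ and $t_*=(\delta+\ell/N)/V$. Note that $\delta<Vt_*<\ell$. On $[0,t_*]$, take
$$a(t)=\min(Vt,\delta),\qquad b(t)=\max(Vt+\lambda,\ell).$$
This tube contains the strip $0\le z\le\lambda$, where $z=x-Vt$. In the variables $(t,z)$, the operator $\partial_t-L$ becomes $\partial_t-(V\partial_z+L)$. The operator $V\partial_z+L$ annihilates $e^{\pm ik\theta z}$ for every $\theta\in\Theta$.

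**• Step 3: an approximate solution.** Fix $\chi\in C_c^\infty(-\lambda/2,\lambda/2)$ equal to $1$ near $0$. In the strip, we make the geometric-optics ansatz
$$\begin{aligned}v^0={}&f(x)+\sigma f(x-\ell)+\rho\cos(kz+\beta)\,f\Big(Vt-\frac z{N-1}\Big)\\
&+\chi(z)B(kz)\,f(Vt)+\sigma\chi(\lambda-z)B(k(\lambda-z))\,f\Big(Vt-\frac\ell N\Big).\end{aligned}$$

Near $z=0$, the second and fifth terms vanish. In the other three, the argument of $f$ equals $Vt$ at $z=0$. Near $z=\lambda$, the first and fourth terms vanish. In the other three, the argument of $f$ equals $Vt-\ell/N$ at $z=\lambda$.

By the choice of $\Phi$ and by (6.2), the terms of order $k^j$ cancel in
$$g_j(t)=\partial_z^jv^0(t,0),\qquad\tilde g_j(t)=\partial_z^jv^0(t,\lambda)\qquad(0\le j\le m).$$
Thus $g_0=\tilde g_0=0$. For $j\ge1$, these functions are linear combinations of derivatives of $f$, taken at $Vt$ and at $Vt-\ell/N$ respectively, with coefficients $O(k^{j-1})$. Put
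$$v=v^0-\sum_{j=1}^m\frac1{j!}\Big[g_j(t)\,z^j\chi(kz)+\tilde g_j(t)\,(z-\lambda)^j\chi(k(z-\lambda))\Big].$$
Then $\partial_x^jv=0$ on both sides of the strip for $0\le j\le m$.

Moreover, $v$ vanishes near the left side when $Vt\ge\delta$, and near the right side when $Vt+\lambda\le\ell$. These are the parts of the sides which are not barriers. So the extension of $v$ by zero satisfies the hypotheses of Lemma 6.2 in the tube. Inspection of the supports gives
$$v(0)=f,\qquad v(t_*)=\sigma f(\cdot-\ell).$$

**• Step 4: the residual.** We estimate the contributions to $(\partial_t-L)v$ in $L^2(dx)$, uniformly in $t$.

- The first two terms of $v^0$ contribute $O(1)$.
- The envelope $G=f((NVt-x)/(N-1))$ of the third term satisfies $\partial_tG+NV\partial_xG=0$, and
$$(\partial_t-L)(e^{\pm ikz}G)=e^{\pm ikz}\big(\partial_tG+NV\partial_xG+O(k^{N-2})\big).$$
This term contributes $O(V/k)$.
- In the last two terms of $v^0$, only the time derivative of the amplitude remains, apart from exponentially small errors due to $\chi$. They contribute $O(Vk^{-1/2})$.
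- The corrections have $i$-th derivatives in $z$ of size $O(k^{i-1})$, time derivatives at fixed $z$ of size $O(V/k)$, and supports of length $O(1/k)$. They contribute $O(Vk^{-1/2})$.

Since $t_*=O(1/V)$, we have $r=O(k^{-1/2})$. Lemma 6.2 completes the proof. ∎

### 6.3. Iterating the transfer

A *task* is a triple $(I,\ell,f)$, where $I$ is an open interval of length at most $1$, $\ell>2$ and $f\in C_c^\infty(I)$. Its *rest position* is $(a,b)=(\inf I,\sup I+\ell)$.

A tube is *adapted* to the task if it starts and ends at the rest position, and satisfies $a(t)\in\bar I$ and $b(t)\in\bar I+\ell$ throughout. It *performs the task with sign $\sigma$ up to $\eta$* if it carries $f$ to $\sigma f(\cdot-\ell)$ up to $\eta$.

The next lemma performs a task in such a way that a small later change of the barriers can reverse the sign.

**Lemma 6.4.** *Given a task $(I,\ell,f)$, a sign $\sigma$ and $\eta>0$, there is an adapted tube of arbitrarily short duration which performs it with sign $\sigma$ up to $\eta$. The tube comes with a number $\eta'>0$ and finitely many subtasks $(I_j,\ell',f_j)$ such that:*

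1. *$I_j\subset I$, $I_j+\ell'\subset I+\ell$ and $|I_j|\le|I|/2$.*
2. *For each subtask there is an open time interval, its pause, during which the tube stays at the rest position of that subtask. The pauses are disjoint.*
3. *Let $\sigma'$ be either sign. On a closed subinterval of each pause, replace the tube by an adapted tube which performs the subtask with sign $\sigma'$ up to $\eta'$. Then the new tube is adapted to $(I,\ell,f)$ and performs it with sign $\sigma'$ up to $\eta$.*

*Proof.* Divide $I$ into $M\ge2$ equal intervals $I_j=(x_{j-1},x_j)$, and put $\ell'=\ell-|I|/M$. Take $M$ so large that $f=0$ on $I_1$, that $\ell'>2$, and that
$$\|f(\cdot-\ell')-f(\cdot-\ell)\|\le\eta/4.$$
Choose $f_j\in C_c^\infty(I_j)$, for $2\le j\le M$, with $\|f-\sum f_j\|\le\eta/4$. Put $\eta'=\eta/(8M)$. Property 1 holds because $I_j+\ell'=I_{j-1}+\ell$.

Starting from the rest position, move the barriers linearly to $(x_1,x_1+\ell)$. Then, for $j=2,\dots,M$ in turn:

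- pause at $(x_{j-1},x_{j-1}+\ell)$, which is the rest position of $(I_j,\ell',f_j)$;
- move to $(x_j,x_j+\ell)$ by a translate of a tube from Proposition 6.3 which carries $f_j$ to $\sigma f_j(\cdot-\ell)$ up to $\eta'$.

Finally, move $a$ back linearly to $x_0$. We make the total duration $\Delta$ as short as required, and such that $\Delta\|Lf_j\|\le\eta'$ for every $j$.

Before the $j$-th transfer, the support of $f_j$ lies inside the tube. Afterwards, so does the support of $f_j(\cdot-\ell)$. By (R1) and (R2), the tube carries $f_j$ to $\sigma f_j(\cdot-\ell)$ up to $2\eta'$. It therefore performs the task up to $2M\eta'+\eta/2\le\eta$.

Now consider a tube modified as in property 3. It is adapted, by property 1. Before the modification in the $j$-th pause we have $a\le x_{j-1}$, so the support of $f_j$ lies inside the tube. After it we have $b\ge x_{j-1}+\ell=\sup(I_j+\ell')$, also during the later modifications. So the support of $f_j(\cdot-\ell')$ then lies inside the tube.

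Hence the new tube carries $f_j$ to $\sigma'f_j(\cdot-\ell')$ up to $2\eta'$. It carries $f$ to $\sigma'f(\cdot-\ell)$ up to $2M\eta'+3\eta/4=\eta$. ∎

*Proof of Theorem 6.1.* Fix a probability density $f\in C_c^\infty(0,1)$ and put $\eta=\varepsilon/6$. By the scaling $(t,x)\mapsto(\mu^Nt,\mu x)$, we may assume that $T\|Lf\|\le\eta$.

Start with the constant tube $(a_0,b_0)=(0,4)$. Generation $0$ consists of the single task $((0,1),3,f)$, with pause $(0,T)$ and tolerance $\eta$. We construct tubes $(a_i,b_i)$ and indices $n_1<n_2<\cdots$ by induction.

At stage $i\ge1$, apply Lemma 6.4 to every task of generation $i-1$, with its tolerance and with sign $(-1)^i$. Insert the resulting tube into a closed subinterval of the task's pause which misses the finite set $\pi_{n_1}\cup\dots\cup\pi_{n_{i-1}}$. This defines $(a_i,b_i)$. The subtasks, with their pauses and tolerances $\eta'$, form generation $i$.

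Apply property 3 successively to generations $i-2,\dots,0$. It shows that the initial task is now performed with sign $(-1)^i$ up to $\eta$. By (R2), the whole tube $(a_i,b_i)$ carries $f$ to $(-1)^if(\cdot-3)$ up to $2\eta$. We can thus choose $n_i$, larger than the previous indices, such that for this tube
$$\big\|U^{\pi_{n_i}}f-(-1)^if(\cdot-3)\big\|\le3\eta.\tag{6.3}$$

Stage $i$ moves each barrier by at most $2^{1-i}$. So $(a_i,b_i)$ converges uniformly to continuous barriers with $0\le a\le1$ and $3\le b\le4$. Later stages do not change the barriers on $\pi_{n_i}$, so (6.3) also holds for $(a,b)$.

Finally, $P_{n_i}=\int_0^4U^{\pi_{n_i}}f\,dx$. By (6.3) and the Cauchy–Schwarz inequality, $|P_{n_i}-(-1)^i|\le6\eta=\varepsilon$. ∎

**Example 6.5** (case $N=3$). Here $\Phi(z)=1-\cos z$ and $B=0$. A barrier moving at speed $k^2$ emits a packet of frequency $k$, which travels at speed $3k^2$. The mass is restored with sign $\sigma$ when $\cos(2k\ell/3)=\sigma$.

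**Remark 6.6.** The construction uses two irregular barriers. It does not bear on the fixed-level formulas proposed in [13] for odd $N$. We have not determined whether a single continuous barrier can produce divergence, nor the least regularity of two barriers which prevents it.
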